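\documentclass[reqno,12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Op}{\operatorname{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Normal subgroups of $M$-groups]{Normal subgroups of $M$-groups of odd order and a count of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $M$-group of odd order, and let $A$ be a normal subgroup with abelian Sylow subgroups. We prove that every subnormal subgroup of $G$ is an $M$-group if $G/A$ has Fitting height at most three, and also if $G/A$ has Fitting height four and satisfies a condition on its middle Fitting factors. This answers Dornhoff's question for a class of groups of unbounded Fitting height. The general question remains open.
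\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group. A character of $G$ is \emph{monomial} if it is induced from a linear character of a subgroup, and $G$ is an \emph{$M$-group} if all its irreducible characters are monomial. Dornhoff \cite{Dornhoff} asked whether normal subgroups of $M$-groups are $M$-groups. Dade \cite{Dade73} and van der Waall \cite{Waall} found a counterexample of even order. For groups of odd order the answer is conjectured to be positive. Loukaki proved this when $|G|$ has two prime divisors \cite{Loukaki06}. Huang and Hua recently proved it for Fitting height at most three \cite[Corollary~C]{HH}. They showed that in that case every primitive character inducing an irreducible character of $G$ is linear, and that this stronger property fails in Fitting height four.

We do not settle the conjecture in general. We prove it in the following situation. Let $A\trianglelefteq G$ have abelian Sylow subgroups, let $F_j/A$ be the terms of the Fitting series of $G/A$, and suppose that $F_4=G$ and that, for every prime $p$,
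\begin{equation}\label{eq:hyp}
 G/F_2\text{ is $p$-nilpotent,}\quad\text{or}\quad F_3/F_1\text{ has abelian Sylow $p$-subgroups.}
\end{equation}
The first alternative always holds if $G/A$ has Fitting height at most three. Thus the result contains \cite[Corollary~C]{HH}, and it applies to the group of height four constructed in that paper. Theorem~\ref{thm:main} is a more general statement for longer series.

The difficulty is to replace a character $\gamma$ of a normal $p'$-subgroup $L$ by one that has the same stabilizer in a given $p$-group and has good extension properties. This strategy is due to Loukaki. In \cite{Loukaki06} and \cite{HH} the replacement is constructed from regular orbits on modules, for nilpotent $L$. We make no assumption on $L$ and obtain the replacement by counting. The Clifford obstructions of the relevant characters, evaluated on a pair of commuting elements, add up to a number of conjugacy classes. This follows by computing a Brauer quotient from two different bases. The sum is therefore nonnegative, and an average over a centralizer produces the required character.

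\section{Symplectic modules and monomial characters}

From now on all groups are finite of odd order, and hence solvable, and $p$ is a prime. A subscript $\gamma$ denotes the stabilizer of $\gamma$. We use the following facts about $\pi$-special characters \cite[Chapter~2]{IsaacsCSG}. A $\pi$-special character has $\pi$-degree, restricts irreducibly to subgroups of $\pi'$-index, and has every normal $\pi'$-subgroup in its kernel. An invariant $\pi$-special character of a normal subgroup of $\pi'$-index has a unique $\pi$-special extension, which we call canonical. If $\eta^T$ is irreducible, then it is $\pi$-special exactly when $\eta$ is $\pi$-special and the index is a $\pi$-number. Finally, an irreducible character that is homogeneous on the terms of a normal series with factors of prime power order is uniquely a product of $p$-special characters, one for each prime $p$.

A symplectic module is \emph{hyperbolic} if it has a self-perpendicular submodule, and \emph{anisotropic} if it has no nonzero isotropic submodule. Loukaki \cite[Theorem~A]{Loukaki03} proved that a symplectic $\mathbb F_pT$-module is hyperbolic if it is hyperbolic for every cyclic subgroup. Dade \cite[Theorem~3.2]{Dade81} proved that it is hyperbolic if it is hyperbolic for a subgroup of $p$-power index. Applying the first result to a Hall $p'$-subgroup gives
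\begin{equation}\label{eq:cyclic}
 V\text{ is hyperbolic for }\langle x\rangle\text{ for all $p'$-elements }x\in T
 \quad\Longrightarrow\quad V\text{ is hyperbolic for }T.
\end{equation}
We also use \cite[Theorem~0]{Dade81}: if an irreducible character of $p$-power degree is monomial, then so are its irreducible constituents on any normal subgroup.

Let $J$ be a $p$-group. We say that $\delta\in\Irr(J)$ has \emph{symplectic type} if
\[
 V(\delta)=J/\Z(\delta)
\]
is elementary abelian. Commutators then define a nondegenerate alternating form on $V(\delta)$, and $|V(\delta)|=\delta(1)^2$.

Clifford correspondents with respect to linear characters of normal subgroups preserve monomiality \cite[Problem~6.11]{IsaacsCT}. Repeating this reduction inside a normal $p$-subgroup $O$ of $T$, below a given $\delta\in\Irr(O)$, leads to a \emph{linear limit} $(T_1,E,\varepsilon)$ of $(T,O,\delta)$; see \cite{DL}. Here $T_\delta=OT_1$ and $E=O\cap T_1$. The character $\varepsilon\in\Irr(E)$ is $T_1$-invariant, induces $\delta$, and has symplectic type, and $V(\varepsilon)$ is anisotropic for $T_1$. If $U=T$ or $O\le U\le T_\delta$, then induction is a bijection
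\[
 \Irr(U\cap T_1\mid\varepsilon)\longrightarrow\Irr(U\mid\delta).
\]
For $U=T$, the preimage of a monomial character is monomial.

Let a $p'$-group $H$ act on $J$ and fix $\delta$. An \emph{$H$-pair} for $\delta$ consists of an $H$-invariant subgroup $J_1\le J$ and an $H$-invariant character $\delta_1$ of $J_1$ with $\delta_1^J=\delta$. We call $\delta$ \emph{$H$-monomial} if it has an $H$-pair with $\delta_1$ linear. A linear limit in $J\rtimes H$ gives, after conjugation, an $H$-pair of symplectic type whose module is anisotropic.

\begin{lemma}\label{lem:pair}
Let $(J_1,\delta_1)$ be an $H$-pair for $\delta$ of symplectic type. Then $\delta$ is $H$-monomial if and only if $V(\delta_1)$ is hyperbolic for $H$. Consequently, $\delta$ is $H$-monomial if it is $\langle x\rangle$-monomial for all $x\in H$.
\end{lemma}

\begin{proof}
If $V(\delta_1)$ has a self-perpendicular $H$-submodule, then on its preimage $\delta_1$ has an $H$-invariant linear constituent, and this constituent induces $\delta_1$.

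Conversely, let $(J_2,\lambda)$ be an $H$-pair with $\lambda$ linear. Since $[\delta_1^J,\lambda^J]=1$, exactly one double coset of $J_1$ and $J_2$ contributes to Mackey's formula. It is $H$-invariant, so by Glauberman's lemma it contains an element of $\C_J(H)$. After conjugating, we may assume that $\lambda_B$ has multiplicity one in $(\delta_1)_B$, where $B=J_1\cap J_2$. The image $V_0$ of $B$ in $V(\delta_1)$ is therefore isotropic, and the multiplicity equals $\delta_1(1)/|V_0|$. Hence $V_0$ is self-perpendicular. The last assertion follows from \eqref{eq:cyclic}.
\end{proof}

For $y\in H$, let $\delta^{(y)}\in\Irr(\C_J(y))$ be the Glauberman correspondent of $\delta$ with respect to $\langle y\rangle$.

\begin{lemma}\label{lem:fixed}
Let $S$ be an abelian $p'$-group acting on $J$ and fixing $\delta$. If $\delta$ is $S$-monomial, then so is $\delta^{(y)}$ for every $y\in S$. If $\delta$ is not $S$-monomial, then there is a subgroup $Y\le S$, with $S/Y$ cyclic, such that $\delta^{(y)}$ is not $S$-monomial for any $y\in Y$.
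\end{lemma}

\begin{proof}
If $(J_1,\delta_1)$ is an $S$-pair for $\delta$, then $(\C_{J_1}(y),\delta_1^{(y)})$ is an $S$-pair for $\delta^{(y)}$ by \cite[Theorem~A]{IN}. This proves the first assertion. For the second, take $\delta_1$ of symplectic type with $V=V(\delta_1)$ anisotropic and nonzero. Let $Y$ be the kernel of an irreducible submodule of $V$. Then $S/Y$ is cyclic. For $y\in Y$, the character $\delta_1^{(y)}$ has symplectic type with module $\C_V(y)$, which is nonzero and anisotropic. Now apply Lemma~\ref{lem:pair}.
\end{proof}

The next two lemmas draw conclusions from monomiality. Their proofs are close to those of \cite[Lemmas~2.1 and~2.3]{HH}, and both use the following observation. Let $M\trianglelefteq T$, let $\varphi\in\Irr(M)$ be $T$-invariant, and let $x\in T$. Suppose that $\varphi$ has an extension to $M\langle x\rangle$ that is fixed by the stabilizer of the coset $xM$ under conjugation. Then
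\begin{equation}\label{eq:nonvanish}
 \text{some member of }\Irr(T\mid\varphi)\text{ is not identically zero on }xM.
\end{equation}
Indeed, let $f$ agree with this extension on $xM$ and vanish on the rest of $M\langle x\rangle$. Then $f$ is a nonzero linear combination of extensions of $\varphi$, and $f^T$ agrees with a positive multiple of $f$ on $xM$.

\begin{lemma}\label{lem:bottom}
Let $E$ be a normal $p$-subgroup of $T$, and let $\varepsilon\in\Irr(E)$ be $T$-invariant of symplectic type, with $V=V(\varepsilon)$ anisotropic. Suppose that every member of $\Irr(T\mid\varepsilon)$ is monomial. If $L/E$ is a normal $p'$-subgroup of $T/E$, then $L$ centralizes $V$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is faithful. Let $\widehat\varepsilon$ be its canonical extension to $L$, and let $x\in T$ be a $p'$-element. The canonical extension to $L\langle x\rangle$ is fixed by the stabilizer of $xL$. By \eqref{eq:nonvanish}, some $\chi\in\Irr(T\mid\widehat\varepsilon)$ does not vanish on $xL$. Write $\chi=\lambda^T$, where $\lambda$ is a linear character of $B\le T$. After conjugating $B$, we have $x\in BL$. Moreover,
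\[
 (\lambda_{B\cap L})^L=f\widehat\varepsilon
\]
for a positive integer $f$. Set $L_1=(B\cap L)E$. By Gallagher's theorem, $(\lambda_{B\cap L})^{L_1}=\widehat\varepsilon_{L_1}\nu$ for a character $\nu$ of $L_1/E$, and $\nu^L$ is a multiple of $1_L$. Hence $L_1=L$. In particular, $x\in BE$, and the image $V_0$ of $B\cap E$ in $V$ is invariant under $L$ and $x$.

In a module affording $\widehat\varepsilon$, let $W$ be the $\lambda_{B\cap E}$-eigenspace of $B\cap E$. Since $(\lambda_{B\cap E})^E=f\varepsilon$, it has dimension $f$. Thus $V_0$ is isotropic. The multiplicity of $\lambda_{B\cap L}$ in the module is also $f$, so $B\cap L$ acts on $W$ by scalars. The preimage $C$ of $V_0^\perp$ in $E$ preserves $W$, and $[C,B\cap L]$ acts trivially on $W$. An element of $C$ that acts trivially on $W$ centralizes $C$, because $C'\le\Z(E)$ acts faithfully on $W$. Therefore
\[
 [V_0^\perp,L]\le V_0.
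\]
Since $V=\C_V(L)\perp[V,L]$, the subspace $[V_0,L]$ is self-perpendicular in $[V,L]$. It is also $x$-invariant. By \eqref{eq:cyclic}, the anisotropic $T$-module $[V,L]$ is hyperbolic, so it is zero.
\end{proof}

We now fix the setting for the rest of this section and for the next. Let $L\le K$ be normal subgroups of $T$ such that $L$ is a $p'$-group, $K/L$ is a $p$-group, and $T/K$ is $p$-nilpotent. Let $E\le K$ be a normal $p$-subgroup of $T$, and let $\varepsilon\in\Irr(E)$ be $T$-invariant. We assume that
\begin{equation}\label{eq:relM}
 \text{every member of }\Irr(T\mid\varepsilon)\text{ is monomial.}
\end{equation}
Bars denote images modulo $L$, and we identify $E$ with $\overline E$. For $\gamma\in\Irr(L)$, set
\[
 J(\gamma)=K_\gamma/L,
\]
and let $\widehat\gamma$ be the canonical extension of $\gamma$ to $K_\gamma$. Note that $E\le J(\gamma)$, because $E$ centralizes $L$.

\begin{lemma}\label{lem:good}
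Let $\gamma\in\Irr(L)$ and $\delta\in\Irr(J(\gamma)\mid\varepsilon)$, and let $x\in\overline T$ be a $p'$-element fixing $\gamma$ and $\delta$. Suppose that $\gamma$ extends to the preimage of $\langle x,y\rangle$ whenever $y\in\C_{\overline T}(x)$ is a $p'$-element fixing $\gamma$ and $\delta$. Then $\delta$ is $\langle x\rangle$-monomial.
\end{lemma}

\begin{proof}
Set $J=J(\gamma)$, $M=K_\gamma$, $I=T_\gamma$, $I_0=I_\delta$, and $\varphi=\widehat\gamma\delta\in\Irr(M)$. We also write $x$ for a preimage in $T$. Let $\widetilde\gamma$ be an extension of $\gamma$ to $L\langle x\rangle$. An element $y$ of $\overline{I_0}$ that centralizes $x$ multiplies $\widetilde\gamma$ by a linear character of $p'$-order, and this defines a homomorphism in $y$. It is trivial on $p$-elements, and it is trivial on $p'$-elements by hypothesis. So all such $y$ fix $\widetilde\gamma$.

There is a unique extension of $\widehat\gamma$ to $M\langle x\rangle$ that restricts to $\widetilde\gamma$ \cite[Lemma~2.11]{IsaacsCSG}. Multiplying it by the canonical extension of $\delta$ gives an extension of $\varphi$. By coprime action, the stabilizer of $xM$ in $I_0$ is generated by $M$ and the preimage of $\C_{\overline{I_0}}(x)$, so it fixes this extension. By \eqref{eq:nonvanish}, some $\xi\in\Irr(I_0\mid\varphi)$ does not vanish on $xM$.

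The character $\xi^T$ is irreducible and lies over $\varepsilon$. Hence $\xi^T=\lambda^T$ for a linear character $\lambda=\lambda_p\lambda_{p'}$ of a subgroup $B$. Extend $\lambda_p$ to $BL$ so that it is trivial on $L$. Then
\[
 \lambda^{BL}=\lambda_p\,(\lambda_{p'})^{BL},
\]
and the second factor is irreducible and $p'$-special. After conjugating, it lies over $\gamma$. Let $\eta$ be its Clifford correspondent on $D=BL\cap I$, so that $(\lambda_p\eta)^I=\xi^I$. Since $\eta$ is $p'$-special, it lies over $\widehat\gamma_{D\cap M}$. It therefore extends to a character $\widetilde\eta\in\Irr(DM\mid\widehat\gamma)$, again by \cite[Lemma~2.11]{IsaacsCSG}. Thus
\[
 (\lambda_p\eta)^{DM}=\sigma\widetilde\eta,
 \qquad \sigma=((\lambda_p)_D)^{DM}.
\]
Here $\sigma$ is a monomial irreducible character of $\overline{DM}$ of $p$-power degree. After conjugating in $I$, we may assume that $\sigma$ lies over $\delta$. Then $\xi$ is induced from $DM\cap I_0$. Since $\xi$ does not vanish on $xM$, a further conjugation in $I_0$ gives $x\in DM$.

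The group $\overline{DM}/J$ embeds in $T/K$. Let $Y/J$ be its normal $p$-complement, so that $x\in Y$. By Dade's theorem, a constituent of $\sigma_Y$ lying over $\delta$ is monomial. It has $p$-power degree, so it extends $\delta$ and is induced from a linear character $\mu$ of a subgroup $Y_1$ with $Y=JY_1$. A $J$-conjugate of $Y_1$ contains $x$. For this conjugate, $(J\cap Y_1,\mu_{J\cap Y_1})$ is an $\langle x\rangle$-pair for $\delta$.
\end{proof}

\section{The class count}

Let $R\trianglelefteq X$, and let $a,b\in X/R$ be commuting elements that fix $\gamma\in\Irr(R)$. Choose an extension $\widetilde\gamma$ of $\gamma$ to the preimage of $\langle b\rangle$. Conjugation by $a$ multiplies the restriction of $\widetilde\gamma$ to the coset $b$ by a root of unity, which we denote by $\omega_\gamma(a,b)$. This is the commutator pairing of the Clifford obstruction of $\gamma$. It is multiplicative in $a$, and it is alternating and bimultiplicative on every abelian subgroup of $X_\gamma/R$. It equals $1$ exactly when $\gamma$ extends to the preimage of $\langle a,b\rangle$.

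The following lemma is a twisted form of Brauer's permutation lemma. The comparison of fixed points in its proof goes back to Conlon \cite{Conlon}.

\begin{lemma}\label{lem:count}
Let $R$ be a normal $p'$-subgroup of $X$, and let $a,b\in X/R$ be commuting $p'$-elements. Let $D\le X/R$ be a $p$-subgroup that is normalized by $a$ and centralized by $b$. Then
\[
 \sum_\gamma\omega_\gamma(a,b),
\]
taken over the $\langle a,b\rangle$-invariant $\gamma\in\Irr(R)$ with $D_\gamma=1$, is the number of $R$-conjugacy classes in the coset $b$ that are fixed by $a$ and have trivial stabilizer in $D$. In particular, it is nonnegative.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero and residue characteristic $p$ that contains the $|X|$th roots of unity. Let $\Lambda$ be the module of $\mathcal O$-valued functions on the coset $b$ that are constant on $R$-classes. The group $D\langle a\rangle$ acts on $\Lambda$ and permutes the basis of characteristic functions of classes.

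For each $b$-invariant $\gamma\in\Irr(R)$, restrict an extension $\widetilde\gamma$ to the coset $b$. These functions form an orthonormal basis of the class functions on the coset. Since $|R|$ is invertible in $\mathcal O$, they form a second $\mathcal O$-basis of $\Lambda$. The group $D\langle a\rangle$ permutes this basis up to roots of unity of order dividing the order of $b$. In particular, an element of $D$ that fixes $\gamma$ fixes the corresponding basis vector. We may therefore choose this basis so that $D$ permutes it.

Let $D_1\le D$ be $a$-invariant. For any basis permuted by $D_1$, the images of the fixed basis vectors form a basis of the Brauer quotient $\Lambda(D_1)$; see \cite{Broue}. The $p'$-element $a$ acts monomially on both resulting bases. Computing the Brauer character of $\Lambda(D_1)$ at $a$ in the two ways gives
\[
 \sum_{\gamma\text{ fixed by }D_1\langle a,b\rangle}\omega_\gamma(a,b)
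 =\#\{R\text{-classes in }b\text{ fixed by }D_1\langle a\rangle\}.
\]
The stabilizer in $D$ of an $a$-invariant character or class is $a$-invariant. M\"obius inversion over the $a$-invariant subgroups of $D$ completes the proof.
\end{proof}

We return to the groups $T$, $K$, $L$, and $E$, with hypothesis \eqref{eq:relM}. Two further results will be needed. The first is that the Glauberman correspondence for a $p$-group preserves extendibility \cite{Dade80,Turull}. Precisely, let $P$ be a $p$-subgroup of $T$, let $\gamma\in\Irr(L)$ be $P$-invariant, and let $\gamma^*\in\Irr(\C_L(P))$ be its correspondent. If $\C_L(P)\le S\le\N_T(P)_\gamma$, then
\begin{equation}\label{eq:dade}
 \gamma\text{ extends to }LS\quad\Longleftrightarrow\quad\gamma^*\text{ extends to }S.
\end{equation}

The second is a special case of \cite[Proposition~3.3]{HH}. Let $Q\le K_0$ be normal subgroups of $T_0$, where $Q$ is a $q$-group, $q\ne p$, and $K_0/Q$ is a $p$-group. Let $x\in T_0$ be a $p'$-element fixing $\beta\in\Irr(Q)$. Then there is an $x$-invariant $\beta'\in\Irr(Q)$ that has the same stabilizer in $K_0$ as $\beta$ and extends to the stabilizer of the coset $xQ$ in $(T_0)_{\beta'}$.

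\begin{theorem}\label{thm:hyperbolic}
Suppose that $L$ is nilpotent, or that every $p'$-element of $T$ centralizes $(\overline K/E)'$. Let $\gamma\in\Irr(L)$ and $\delta\in\Irr(J(\gamma)\mid\varepsilon)$. Then $\delta$ is $H$-monomial for every $p'$-subgroup $H\le\overline T$ that fixes $\gamma$ and $\delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pair}, if the theorem fails then it fails with $H=\langle x\rangle$ cyclic. Choose such a counterexample with $J=J(\gamma)$ of largest order. Let $\Omega$ be the set of $x$-invariant $\kappa\in\Irr(L)$ with $J(\kappa)=J$. We show that some $\kappa\in\Omega$ satisfies the extension hypothesis of Lemma~\ref{lem:good}. This will contradict the choice of $\delta$.

Suppose first that $L$ is nilpotent. For each prime $q$, apply the result of Huang and Hua in $T/\Op_{q'}(L)$ to the factor of $\gamma$ on $\Op_q(L)$. The product of the resulting characters lies in $\Omega$ and has the required extensions.

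Now suppose that the $p'$-elements centralize $(\overline K/E)'$. Let $P$ be a Sylow $p$-subgroup of $K_\gamma$, and set
\[
 R=\C_L(P),\qquad X=\N_T(P)/P.
\]
We regard $R$ as a normal subgroup of $X$. By the Frattini argument, $X/R=\N_{\overline T}(J)/J$. The Glauberman correspondence $\kappa\mapsto\kappa^*$ is an $X$-equivariant bijection from the $J$-invariant characters of $L$ onto $\Irr(R)$. We use the same letter for an element of $\N_{\overline T}(J)$ and its image in $X/R$.

Let $C$ be the centralizer of $x$ in the stabilizer of $\delta$ in $X/R$. For a $p'$-element $y\in C$, define
\[
 n(y)=\sum_{\substack{\kappa\in\Omega\\ \kappa^y=\kappa}}\omega_{\kappa^*}(y,x).
\]
Then $n(1)=|\Omega|>0$. We claim that $n(y)\ge0$ for every $y$.

By coprime action, we may represent $y$ by a $p'$-element of $\overline T$ that commutes with $x$. Set $S=\langle x,y\rangle\le\overline T$. The character $\delta$ is not $S$-monomial, so let $Y\le S$ be as in Lemma~\ref{lem:fixed}. Since $S/Y$ is cyclic, a change of generators by a matrix in $\operatorname{SL}_2(\mathbb Z)$ carries $(y,x)$ to a pair $(a,b)$ with $b\in Y$. Then
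\[
 \omega_{\kappa^*}(y,x)=\omega_{\kappa^*}(a,b)
\]
for every $\kappa$ fixed by $J$ and $S$. Let $D$ be the centralizer of $b$ in $\N_{\overline K}(J)/J$. We show that, for such $\kappa$,
\begin{equation}\label{eq:regular}
 J(\kappa)=J\quad\Longleftrightarrow\quad D_{\kappa^*}=1.
\end{equation}

The forward implication is clear. Suppose that $D_{\kappa^*}=1$, and write $J_1=J(\kappa)$. Then $b$ has no nontrivial fixed point on $\N_{J_1}(J)/J$. Set $Q=J_1\cap\overline K'E$, a normal subgroup of $J_1$. By hypothesis, $b$ centralizes $Q/E$. If $Q\not\le J$, then $\N_{QJ}(J)/J$ is nontrivial and is centralized by $b$. Hence $Q\le J$. Since $J_1/Q$ is abelian, $J$ is normal in $J_1$, and therefore
\[
 \C_{J_1}(b)=\C_J(b).
\]
Let $\delta_1\in\Irr(J_1)$ be the $b$-invariant character with $\delta_1^{(b)}=\delta^{(b)}$. It is $S$-invariant, and it lies over $\varepsilon$ by \cite[Theorem~13.29]{IsaacsCT}. As $b\in Y$, the character $\delta^{(b)}$ is not $S$-monomial. By Lemma~\ref{lem:fixed}, neither is $\delta_1$. By Lemma~\ref{lem:pair}, some element of $S$ gives a counterexample with $\kappa$ and $\delta_1$. The maximality of $|J|$ forces $J_1=J$, which proves \eqref{eq:regular}.

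Thus $n(y)$ is the sum in Lemma~\ref{lem:count}, and the claim follows.

For $\kappa\in\Omega$, the stabilizer $C_\kappa$ meets $\N_{\overline K}(J)/J$ trivially. It therefore embeds in $T/K$ and is $p$-nilpotent, so its $p'$-elements form the subgroup $\Op_{p'}(C_\kappa)$. Summing $n(y)$ over the $p'$-elements of $C$ gives
\[
 0<\sum_y n(y)=\sum_{\kappa\in\Omega}\ \sum_{y\in\Op_{p'}(C_\kappa)}\omega_{\kappa^*}(y,x).
\]
Each inner sum is the sum of the values of a linear character. Hence, for some $\kappa\in\Omega$, we have $\omega_{\kappa^*}(y,x)=1$ for all $p'$-elements $y\in C_\kappa$. By \eqref{eq:dade}, this $\kappa$ satisfies the hypothesis of Lemma~\ref{lem:good}.
\end{proof}

\section{Normal subgroups}

Let $G_1\le G_2\le\cdots\le G_n=G$ be normal subgroups of $G$ with nilpotent factors $G_{j+1}/G_j$. Repeated terms are allowed. We call a prime $p$ \emph{admissible} for this series if $G$ has abelian Sylow $p$-subgroups, or if there is an index $i$, with $1\le i<n$, for which the following conditions hold. Let $M/G_i$ be the Sylow $p$-subgroup of $G_{i+1}/G_i$.
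\begin{enumerate}
\item The groups $M/G_1$ and $G/M$ are $p$-nilpotent.
\item Either $i=1$, or every $p'$-element of $G$ centralizes $(M/M_0)'$, where $M_0/G_1$ is the normal $p$-complement of $M/G_1$.
\end{enumerate}
An admissible prime remains admissible for the series obtained by intersecting with any subgroup of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be an $M$-group of odd order with a series as above. Suppose that every prime is admissible and that the nilpotent residual of $G_1$ has abelian Sylow subgroups. Then every subnormal subgroup of $G$ is an $M$-group.
\end{theorem}

\begin{proof}
We use induction on $|G|$. The hypotheses on the series pass to subgroups, so it suffices to show that a normal subgroup $N$ of prime index is an $M$-group.

Suppose that $G_1$ is not nilpotent, and let $B$ be the last nontrivial term of its lower nilpotent series. Then $B$ is abelian and is the nilpotent residual of the preceding term. The Carter subgroups of that term complement $B$ in it and are conjugate \cite[IV.5.18]{DH}. By the Frattini argument, $G=B\rtimes H$ for some subgroup $H$. Since $B\le G'\le N$, we also have $N=B\rtimes(H\cap N)$.

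Let $\lambda\in\Irr(B)$, and extend it to a linear character $\widehat\lambda$ of $BH_\lambda$ that is trivial on $H_\lambda$. For $\beta\in\Irr(H_\lambda)$, the character $\widehat\lambda\beta$ is the Clifford correspondent of a monomial character of $G$, so it is monomial. Hence $H_\lambda$ is an $M$-group. By induction, so is $H_\lambda\cap N$. Every member of $\Irr(N\mid\lambda)$ is induced from the product of a linear character and an irreducible character of $H_\lambda\cap N$, and so is monomial.

We may now assume that $G_1$ is nilpotent. Let $\theta\in\Irr(N)$, and set $U_0=N$ and $\psi_0=\theta$. For $j=1,\ldots,n$, choose an irreducible constituent $\theta_j$ of $\psi_{j-1}$ on $U_{j-1}\cap G_j$. Let $U_j$ be its stabilizer in $U_{j-1}$, and let $\psi_j\in\Irr(U_j\mid\theta_j)$ be the Clifford correspondent. Write $U=U_n$ and $\psi=\psi_n$. Then
\[
 \psi^N=\theta,\qquad U\cap G_j=U_{j-1}\cap G_j,
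\]
and $\psi$ is homogeneous on each $U\cap G_j$. Since the factors are nilpotent, $\psi$ is also homogeneous on the preimage of each Hall subgroup of each factor. Hence $\psi$ is a product of $p$-special characters, one for each prime. A product of monomial characters of coprime degrees is monomial. It therefore suffices to show, for a fixed $p$, that the $p$-special factor $\psi_{(p)}$ is monomial.

If $G$ has abelian Sylow $p$-subgroups, then $\psi_{(p)}$ is linear. Otherwise, take $i$ and $M$ as in the definition of admissibility, and set
\[
 K_0=M\cap N,\qquad O=\Op_p(G_1)\cap N,\qquad W_0=U\cap K_0.
\]
The group $K_0/O$ is $p$-nilpotent. So is $G/K_0$, because $G/N$ is cyclic. Moreover, $O\le W_0$, and $\psi$ is homogeneous on $O$ and on $W_0$. The irreducible constituent of $\psi_{W_0}$ lies over $\theta_i$, and $W_0=U_i\cap K_0$. By the Clifford correspondences above, this constituent induces irreducibly to $K_0$.

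Let $(T,E,\varepsilon)$ be a linear limit of $(G,O,\delta_0)$, where $\delta_0$ is the constituent of $\psi_O$. Then \eqref{eq:relM} holds. Set $K=K_0\cap T$ and $W=W_0\cap T$. The subgroup $U\cap T$ has $p$-power index in $U$, and
\[
 \psi_{(p)}=\sigma^U
\]
for a $p$-special character $\sigma\in\Irr(U\cap T\mid\varepsilon)$. The same reduction shows that the constituent of $\psi_{W_0}$ is induced from a character $\alpha\beta$ of $W$. Here $\alpha$ is $p$-special and lies over $\varepsilon$, the factor $\beta$ is $p'$-special, and both are invariant under $U\cap T$. Also, $\sigma_W$ is a multiple of $\alpha$, and $(\alpha\beta)^K$ is irreducible. It remains to prove that $\sigma$ is monomial.

We may factor out $\ker\varepsilon$. By Lemma~\ref{lem:bottom}, the normal $p$-complement of $K/E$ centralizes $V(\varepsilon)$. A Hall $p'$-subgroup $L$ of $K$ therefore centralizes both $E/\Z(E)$ and $\Z(E)$, so it centralizes $E$. Thus $L$ is a normal $p$-complement of $K$, and we are in the setting of Section~3. If $i=1$, then $L$ is nilpotent. Otherwise $K/LE$ embeds $T$-equivariantly in $M/M_0$. In both cases Theorem~\ref{thm:hyperbolic} applies.

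We regard $\alpha$ as a character of $\overline W$ and $\sigma$ as a character of $\overline{U\cap T}$. Since
\[
 (\alpha\beta)^{WL}=\alpha\,\beta^{WL},
\]
the character $\beta^{WL}$ is irreducible and $p'$-special. Hence it restricts to an irreducible character $\gamma$ of $L$, and it is the restriction of $\widehat\gamma$. Then
\[
 (\alpha\beta)^{K_\gamma}=\widehat\gamma\,\alpha^{J(\gamma)},
\]
so $\delta=\alpha^{J(\gamma)}$ is irreducible. It lies over $\varepsilon$, and $U\cap T$ fixes both $\gamma$ and $\delta$.

Let $(T_2,E_2,\varepsilon_2)$ be a linear limit of $(\overline{U\cap T},\overline W,\alpha)$. For each $p'$-element $x\in T_2$, the pair $(E_2,\varepsilon_2)$ is an $\langle x\rangle$-pair for $\delta$. By Theorem~\ref{thm:hyperbolic} and Lemma~\ref{lem:pair}, the module $V(\varepsilon_2)$ is hyperbolic for $\langle x\rangle$. It is anisotropic for $T_2$, so it is zero by \eqref{eq:cyclic}. Thus $\varepsilon_2$ is linear.

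Finally, $\sigma$ is induced from a $p$-special character $\sigma_2\in\Irr(T_2\mid\varepsilon_2)$. Modulo $\ker\sigma_2$, the subgroup $E_2$ is central, and $T_2/E_2$ embeds in the $p$-nilpotent group $T/K$. Hence $T_2/\ker\sigma_2$ is $p$-nilpotent. As $\sigma_2$ is $p$-special, this quotient is a $p$-group. Therefore $\sigma_2$ is monomial, and so is $\sigma$.
\end{proof}

\begin{corollary}
Let $G$ be an $M$-group of odd order, and let $A\trianglelefteq G$ have abelian Sylow subgroups. Suppose that $G/A$ has Fitting height at most four and that \eqref{eq:hyp} holds for every prime $p$. Then every subnormal subgroup of $G$ is an $M$-group. In particular, this holds if $G/A$ has Fitting height at most three.
\end{corollary}

\begin{proof}
Take $G_j=F_j$ for $1\le j\le4$. The nilpotent residual of $F_1$ lies in $A$. If $G/F_2$ is $p$-nilpotent, then $p$ is admissible with $i=1$. Suppose instead that $F_3/F_1$ has abelian Sylow $p$-subgroups, and take $i=2$. The groups $M/F_1$ and $G/M$ are $p$-nilpotent, because $F_2/F_1$ and $G/F_3$ are nilpotent. The group $M/M_0$ is isomorphic to a Sylow $p$-subgroup of $F_3/F_1$, so it is abelian. Thus every prime is admissible, and Theorem~\ref{thm:main} applies.
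\end{proof}

\end{document}
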